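\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Wp}{\mathbb{W}^+}
\newcommand{\Wph}{\mathbb{W}^+_h}
\newcommand{\Ih}{\mathcal{I}_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Uniform convergence of diffusion synthetic acceleration\\ in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffusion synthetic acceleration (DSA) is widely used to speed up the source iteration for
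radiative transfer. Its Fourier rate \(\rho_\infty(c)\le0.2247\,c\), where \(c\) is the largest
scattering ratio, was recently shown to bound the spectral radius in slab geometry. We prove
this bound on every bounded convex domain in two and three dimensions, with inflow boundary
conditions, constant total cross section and arbitrary scattering cross section. On boxes it also
holds for the even-parity Galerkin discretization with any tensor-product space, regardless of
mesh and polynomial degree. The slab theorem is the one-dimensional case. If the total cross
section has contrast \(\kappa\), the rate is at most \(c\,(1-0.775/\kappa)\), and the condition
number of the preconditioned system is at most \(1.29\,\kappa\). A bound of the same form holds on
shape-regular simplicial meshes. The proofs compare sweep and diffusion solve by means of a
common spectral measure, which in the discrete case comes from a unitary dilation. We also show
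that \(\rho_\infty(c)\) is the best constant, that in several dimensions it fails for every
\(\kappa>1\), and that the order \(1/\kappa\) is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let \(\Omega\subset\R^d\), \(d\in\{1,2,3\}\), be a bounded convex domain with outer normal \(n\), and
let \(\Sp\) be the unit sphere of \(\R^3\) with its uniform probability measure \(\mathrm ds\). We
study the radiative transfer problem
\begin{equation}\label{eq:rte}
s\cdot\nabla\psi+\sigma_t\psi=\sigma_s\phi+q\quad\text{in }\Omega\times\Sp,
\qquad \psi=g\quad\text{on }\{(x,s)\in\partial\Omega\times\Sp:\ s\cdot n<0\},
\end{equation}
with scalar flux \(\phi=\PP\psi=\int_\Sp\psi\dd s\). Only the first \(d\) components of \(s\) act in
space, so \(s\cdot\nabla=\sum_{i\le d}s_i\partial_i\). The case \(d=1\) is slab geometry.

A step of the source iteration, called a sweep, solves \eqref{eq:rte} with a known flux
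\(\phi^{(k)}\) on the right-hand side. We denote the angular average of the result by
\(\phi^{(k+1/2)}\). Sweeps alone converge with the rate
\(c=\operatorname{ess\,sup}\sigma_s/\sigma_t\), which is of little use when scattering dominates.
Diffusion synthetic acceleration (DSA) \cite{AL} follows each sweep by the correction
\begin{equation}\label{eq:dsa}
-\nabla\cdot\Big(\frac{\nabla F}{3\sigma_t}\Big)+(\sigma_t-\sigma_s)F
=\sigma_s\big(\phi^{(k+1/2)}-\phi^{(k)}\big),\qquad \phi^{(k+1)}=\phi^{(k+1/2)}+F .
\end{equation}
We write \(G\) for the operator that propagates the error of this iteration, \(G_h\) for its
discrete counterpart, and \(\rho\) for the spectral radius.

\paragraph{Convergence theory}
In a homogeneous medium filling the whole space, \(G\) is a Fourier multiplier. With
\begin{equation}\label{eq:symbol}
A(\lambda)=\frac{\arctan\lambda}{\lambda},\qquad Y_\infty(\lambda)=\frac3{3+\lambda^2},\qquad
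\rho_\infty(c)=\sup_{\lambda>0}\frac{A(\lambda)-Y_\infty(\lambda)}{1/c-Y_\infty(\lambda)},
\end{equation}
its spectral radius is \(\rho_\infty(c)\), and \(0<\rho_\infty(c)\le0.2247\,c\) for \(0<c\le1\);
see \cite{AL}. For bounded domains, most results concern limiting regimes. Ashby et al.\
\cite{ABDH} treat thick, thin and diffusive limits in a slab. For discontinuous Galerkin methods,
Haut et al.\ \cite{HSMT} analyze the thick limit on a fixed mesh, and Calloo et al.\ \cite{CEMP}
prove a contraction estimate in two and three dimensions for constant coefficients and optically
thick cells. For the variational schemes of \cite{PS,DPS}, the rate established in those papers
is \(c\).

The closest earlier result is due to Schlottbom \cite{S}. For \(d=1\) and arbitrary bounded cross
sections with positive absorption, he proves \(\rho(G)\le\rho_\infty(c)\), and
\(\rho(G_h)\le\rho_\infty(c)\) for the Galerkin scheme of \cite{PS} on any mesh. Sharpness is
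supported there by computations. His proof maps the transport space into the diffusion space by a
weighted angular average. For \(d\ge2\) such an average does not control the full gradient, and
\cite[\S6]{S} leaves this case open.

\paragraph{Heterogeneous media in several dimensions}
Some restriction on \(\sigma_t\) must be expected when \(d\ge2\). Warsa, Wareing and Morel \cite{WWM}
observed that even consistently discretized DSA deteriorates at large jumps of \(\sigma_t\). Azmy
\cite{Az} showed that adjacent-cell diffusive preconditioners for weighted-difference schemes
cannot be unconditionally robust. Rosa, Azmy and Morel \cite{RAM} traced their failure in layered
media, in part, to an incorrect coupling along the thin layers. To our knowledge, no rate has been
proved for \(d\ge2\) that is uniform both in the optical thickness of the cells and as \(c\to1\),
even for constant coefficients.

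\paragraph{Approach and main results}
Let \(\kappa=\operatorname{ess\,sup}\sigma_t/\operatorname{ess\,inf}\sigma_t\) be the contrast of the
total cross section. We use the same iteration and discretization as \cite{S}. Our main result,
Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main1}
\rho(G)\le\rho_\infty(c)\quad\text{and}\quad\rho(G_h)\le\rho_\infty(c)
\qquad\text{if }d=1\text{ or }\kappa=1,
\end{equation}
and that for every \(d\) and \(\kappa\)
\begin{equation}\label{eq:main2}
\rho(G),\ \rho(G_h)\ \le\ c\,\Big(1-\frac{1-\rho_\infty(1)}{\kappa}\Big)
\le c\,\Big(1-\frac{0.775}{\kappa}\Big).
\end{equation}
The scattering cross section may be arbitrarily rough. The bounds for \(G\) hold on every bounded
convex domain. Those for \(G_h\) hold on boxes, for any tensor product of univariate spaces and any
angular space containing the constants. Taking \(d=1\) in \eqref{eq:main1} gives the theorem of
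\cite{S}, with a new proof. On simplicial meshes we obtain \eqref{eq:main2} with \(C\kappa\) in place
of \(\kappa\), where \(C\) depends only on the shape regularity and the polynomial degree.

We complement these estimates by lower bounds. The constant in \eqref{eq:main1} is optimal in each
dimension. For \(d\ge2\), every contrast \(\kappa>1\) admits media with \(\rho(G)>\rho_\infty(c)\), and
the worst value of \(1-\rho(G)\) lies between \(0.775/\kappa\) and \(4/\kappa\). Also, in contrast to
the slab, no bound better than \(c\) holds for arbitrary conforming spaces.

From \cite{S} we take the variational characterization of \(\rho(G)\), but we construct no
interpolant. Instead, we bound the transport energy from above and the diffusion energy from below
by integrals of \(A\) and \(Y_\infty\) against one positive measure. In the continuous case this is
the Fourier spectrum of the source. In the discrete case we first dominate the sweep by a
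first-order problem whose coordinate directions commute. The measure then comes from the unitary
dilations of the one-dimensional factors.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:it} reduces the rate to the existence
of such a measure, and Section~\ref{sec:main} constructs it and proves the main theorem. The lower
bounds are in Section~\ref{sec:sharp}, and Section~\ref{sec:concl} lists what remains open.

\section{Variational setting}\label{sec:prelim}

The inner product of \(L^2(\Omega\times\Sp)\) is denoted by \((\cdot,\cdot)\), and
\(\|v\|_\sigma^2=(\sigma v,v)\). Functions of \(x\) are regarded as functions of \((x,s)\). Our standing
assumption is the following.

\medskip\noindent\textbf{(A1)} \(\sigma_s,\sigma_t\in L^\infty(\Omega)\), \(\sigma_s\ge0\) and
\(\operatorname{ess\,inf}(\sigma_t-\sigma_s)>0\).

\medskip\noindent
Then \(\kappa<\infty\) and \(c<1\). We exclude the trivial case \(c=0\).

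\paragraph{Even-parity formulation}
Let \(\Wp\) be the space of all \(v\in L^2(\Omega\times\Sp)\) with \(v(x,-s)=v(x,s)\), with
\(s\cdot\nabla v\in L^2(\Omega\times\Sp)\), and with finite trace norm
\(\|v\|_\Gamma^2=\int_\Sp\int_{\partial\Omega}|s\cdot n|\,v^2\). The quadratic forms
\begin{equation}\label{eq:forms}
b(v,v)=\|v\|^2_{\sigma_t}+\|s\cdot\nabla v\|^2_{1/\sigma_t}+\|v\|_\Gamma^2,\qquad
a(v,v)=b(v,v)-\|\PP v\|^2_{\sigma_s}
\end{equation}
define two equivalent Hilbert norms on \(\Wp\). The even part \(u\) of \(\psi\) satisfies
\(a(u,v)=\ell(v)\) for all \(v\in\Wp\), with a functional \(\ell\) determined by \(q\) and \(g\)
\cite{ES}. The elements of \(\Wp\) that do not depend on \(s\) form the space \(H^1(\Omega)\), on which
\begin{equation}\label{eq:bdiff}
b(\chi,\chi)=\int_\Omega\Big(\sigma_t\chi^2+\frac{|\nabla\chi|^2}{3\sigma_t}\Big)
+\frac12\int_{\partial\Omega}\chi^2 .
\end{equation}

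\paragraph{The DSA iteration in variational form}
We follow \cite{PS,S}.

\begin{algorithm}\label{alg}
Given \(\phi^{(k)}\), compute \(u\in\Wp\) and then \(F\in H^1(\Omega)\) from
\begin{align*}
b(u,v)&=(\sigma_s\phi^{(k)},v)+\ell(v)&&\text{for all }v\in\Wp,\\
a(F,\chi)&=\big(\sigma_s(\PP u-\phi^{(k)}),\chi\big)&&\text{for all }\chi\in H^1(\Omega).
\end{align*}
The next iterate is \(\phi^{(k+1)}=\PP u+F\).
\end{algorithm}

By \eqref{eq:bdiff}, the second equation is \eqref{eq:dsa} with the Marshak condition
\(F+\frac2{3\sigma_t}\partial_nF=0\).

\paragraph{Discretization}
Let \(V_h\subset H^1(\Omega)\) and \(Q_N\subset L^2(\Sp)\) be finite dimensional, where \(Q_N\) consists
of even functions and contains the constants. The discrete iteration uses \(\Wph=V_h\otimes Q_N\) and
\(V_h\) in place of \(\Wp\) and \(H^1(\Omega)\), with \(\phi^{(k)}\in V_h\). We consider two classes of
spatial spaces.

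\medskip\noindent\textbf{(T)} \(\Omega=I_1\times\dots\times I_d\) is a box and
\(V_h=V_1\otimes\dots\otimes V_d\), with arbitrary finite dimensional \(V_i\subset H^1(I_i)\).

\smallskip\noindent\textbf{(S)} \(\Omega\) is a convex polytope and \(V_h\) consists of the continuous
piecewise polynomials of degree \(p\ge1\) on a matching simplicial mesh.

\medskip\noindent
Class (T) includes finite elements and splines on arbitrarily graded Cartesian meshes, as well as
spectral methods. For \(d=1\) it is no restriction.

\begin{remark}\label{rem:scale}
If \(\sigma_t\) is constant, the substitution \(x\mapsto\sigma_tx\) leads to a problem with
\(\sigma_t=1\) and multiplies all forms by a common factor. If \(d=1\), the optical depth
\(x\mapsto\int^x\sigma_t\) does the same for arbitrary \(\sigma_t\). Both substitutions preserve \(c\),
the spectral radii, convexity and (T). The first also preserves (S) and the shape regularity.
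\end{remark}

\section{Analysis of the DSA iteration}\label{sec:it}

All definitions and proofs in this section apply to the discrete iteration as well, with \(\Wph\)
and \(V_h\) in place of \(\Wp\) and \(H^1(\Omega)\). Discrete objects carry the index \(h\).

Let \(\mathcal H=L^2(\Omega;\sigma_s\,\mathrm dx)\), and let \(\mathcal H_h\) be the image of \(V_h\) in
this space. For \(\eta\in\mathcal H\) define \(u_\eta\in\Wp\) and \(D\eta\in H^1(\Omega)\) by
\(b(u_\eta,\cdot)=(\sigma_s\eta,\cdot)\) and \(a(D\eta,\cdot)=(\sigma_s\eta,\cdot)\), and put
\(S\eta=\PP u_\eta\). Since \(a\) and \(b\) are symmetric and coercive, \(S\) and \(D\) are bounded,
self-adjoint and non-negative on \(\mathcal H\). The error of Algorithm~\ref{alg} is propagated by
\[
G=I-(I+D)(I-S).
\]
For \(f\in L^2(\Omega)\) set
\[
X(f)=\max_{v\in\Wp}\big(2(f,v)-b(v,v)\big),\qquad
Y(f)=\max_{\chi\in H^1(\Omega)}\big(2(f,\chi)-b(\chi,\chi)\big).
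\]
Clearly \(0\le Y\le X\). The following lemma is from \cite[\S3]{S}; we include its short proof.

\begin{lemma}\label{lem:minmax}
The operator \(G\) is self-adjoint and non-negative in the inner product
\(\langle\eta,\zeta\rangle_\star=(\sigma_s(I+D)^{-1}\eta,\zeta)\), and
\[
\rho(G)=\|G\|_\star=\sup_{0\ne\eta\in\mathcal H}
\frac{X(\sigma_s\eta)-Y(\sigma_s\eta)}{\|\eta\|^2_{\sigma_s}-Y(\sigma_s\eta)} .
\]
\end{lemma}

\begin{proof}
Let \(f=\sigma_s\eta\). The maximizer for \(X(f)\) is \(u_\eta\), so \(X(f)=(\sigma_sS\eta,\eta)\). The
maximizer \(\chi\) for \(Y(f)\) satisfies \(a(\chi,\cdot)=(\sigma_s(\eta-\chi),\cdot)\), that is,
\(\eta-\chi=(I+D)^{-1}\eta\). Thus \(\|\eta\|^2_{\sigma_s}-Y(f)=(f,\eta-\chi)=\|\eta\|_\star^2\). The
operator \((I+D)^{-1}G=(I+D)^{-1}-I+S\) is self-adjoint on \(\mathcal H\), and
\(\langle G\eta,\eta\rangle_\star=X(f)-Y(f)\ge0\). The formula is the Rayleigh principle.
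\end{proof}

To separate the roles of \(\sigma_s\) and \(\sigma_t\), we define for \(\phi\in L^2(\Omega)\)
\begin{equation}\label{eq:E}
E(\phi)=\min_{v\in\Wp}\Big(\|\phi-v\|^2_{\sigma_t}+\|s\cdot\nabla v\|^2_{1/\sigma_t}+\|v\|^2_\Gamma\Big)
=\|\phi\|^2_{\sigma_t}-X(\sigma_t\phi).
\end{equation}
Let \(E_1(\phi)=\|\phi\|^2_{\sigma_t}-Y(\sigma_t\phi)\) be the same minimum over \(H^1(\Omega)\). Neither
quantity involves \(\sigma_s\), and \(0\le E(\phi)\le E_1(\phi)\le\|\phi\|^2_{\sigma_t}\).

\begin{lemma}\label{lem:E}
We have
\begin{equation}\label{eq:quot}
\rho(G)\le\sup_{0\ne\phi\in L^2(\Omega)}
\frac{E_1(\phi)-E(\phi)}{(1/c-1)\|\phi\|^2_{\sigma_t}+E_1(\phi)} .
\end{equation}
If \(\sigma_s=c\,\sigma_t\), equality holds, provided that in the discrete case \(\phi\) is restricted
to \(V_h\).
\end{lemma}

\begin{proof}
Put \(\phi=\sigma_s\eta/\sigma_t\) in Lemma~\ref{lem:minmax}. The numerator there is
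\(E_1(\phi)-E(\phi)\), and the denominator is
\(\|\eta\|^2_{\sigma_s}-\|\phi\|^2_{\sigma_t}+E_1(\phi)\). Moreover
\(\|\phi\|^2_{\sigma_t}\le c\,\|\eta\|^2_{\sigma_s}\). If \(\sigma_s=c\,\sigma_t\), this is an equality and
\(\phi=c\,\eta\).
\end{proof}

\begin{lemma}\label{lem:contrast}
Let \(\bar E\) and \(\bar E_1\) be the energies for the constant total cross section
\(\bar\sigma=(\operatorname{ess\,inf}\sigma_t\cdot\operatorname{ess\,sup}\sigma_t)^{1/2}\). If
\(\bar E\ge\delta\bar E_1\) on \(L^2(\Omega)\) for some \(0<\delta\le1\), then
\(\rho(G)\le c\,(1-\delta/\kappa)\).
\end{lemma}

\begin{proof}
Each of the three weights \(\sigma_t\), \(1/\sigma_t\) and \(1\) in \eqref{eq:E} lies between
\(\kappa^{-1/2}\) and \(\kappa^{1/2}\) times the corresponding weight for \(\bar\sigma\). Hence
\[
E\ge\kappa^{-1/2}\bar E\ge\delta\kappa^{-1/2}\bar E_1\ge(\delta/\kappa)E_1 .
\]
The numerator in \eqref{eq:quot} is therefore at most \((1-\delta/\kappa)E_1(\phi)\). The denominator is
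at least \(E_1(\phi)/c\), because \(E_1(\phi)\le\|\phi\|^2_{\sigma_t}\).
\end{proof}

\subsection{A spectral criterion for the rate}

Let \(\sigma_t=1\). We call a non-negative Borel measure \(\nu\) on \(\R^d\) a \emph{comparison measure}
for \(f\in L^2(\Omega)\) if
\begin{equation}\label{eq:crit}
\nu(\R^d)\le\|f\|^2,\qquad X(f)\le\int A(|\xi|)\dd\nu(\xi),\qquad
Y(f)\ge\int Y_\infty(|\xi|)\dd\nu(\xi).
\end{equation}

\begin{lemma}\label{lem:crit}
Let \(\sigma_t=1\), and suppose that every \(f\in L^2(\Omega)\) has a comparison measure. Then
\(\rho(G)\le\rho_\infty(c)\) and \(E\ge(1-\rho_\infty(1))E_1\).
\end{lemma}

\begin{proof}
Let \(0<\tilde c\le1\) and \(r=\rho_\infty(\tilde c)\in(0,1)\). By \eqref{eq:symbol} and continuity at
zero, \(A\le r/\tilde c+(1-r)Y_\infty\) on \([0,\infty)\). Integration against \(\nu\) gives
\(X(f)\le(r/\tilde c)\|f\|^2+(1-r)Y(f)\), or equivalently
\[
E_1(f)-E(f)\le r\big((1/\tilde c-1)\|f\|^2+E_1(f)\big).
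\]
The first claim follows with \(\tilde c=c\) and Lemma~\ref{lem:E}, the second with \(\tilde c=1\).
\end{proof}

\section{The main result}\label{sec:main}

In Sections~\ref{sec:convex}--\ref{sec:simplex} we assume \(\sigma_t=1\). We shall use that
\begin{equation}\label{eq:Aavg}
\int_\Sp\frac{\mathrm ds}{1+(s\cdot\xi)^2}=A(|\xi|)\qquad\text{for }\xi\in\R^d .
\end{equation}

\subsection{Convex domains}\label{sec:convex}

It is classical that the sweep on a convex domain is the restriction of the whole-space sweep.
The point of the next lemma is that the Marshak condition errs in the favorable direction.

\begin{lemma}\label{lem:convex}
Extend \(f\in L^2(\Omega)\) by zero, and let \(\hat f\) be its unitary Fourier transform. Then
\(|\hat f(\xi)|^2\dd\xi\) is a comparison measure for \(f\).
\end{lemma}

\begin{proof}
The total mass is \(\|f\|^2\) by Plancherel's theorem.

\emph{The bound for \(X\).} Let \(v\in\Wp\), and fix \(s\) with \(s'=(s_1,\dots,s_d)\ne0\). By convexity,
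a line with direction \(s'\) meets \(\Omega\) in at most one segment. Beyond an endpoint \(x\) of this
segment we continue \(v\) by \(\tilde v(x\pm ts',s)=e^{-t}v(x,s)\), \(t>0\). On lines that miss \(\Omega\)
we put \(\tilde v=0\). Then \(\tilde v\) is continuous along almost every line. The integral of
\(\tilde v^2+(s\cdot\nabla\tilde v)^2\) with respect to \(t\) over a half-line equals \(v(x,s)^2\), and in
the coordinates \((x,t)\in\partial\Omega\times(0,\infty)\) the volume element has density \(|s\cdot n|\).
Consequently
\[
b(v,v)=\int_\Sp\int_{\R^d}\big(\tilde v^2+(s\cdot\nabla\tilde v)^2\big)\dd x\dd s .
\]
Passing to Fourier transforms and maximizing pointwise in \((\xi,s)\), we find
\[
2(f,v)-b(v,v)\le\int_\Sp\int_{\R^d}\frac{|\hat f(\xi)|^2}{1+(s\cdot\xi)^2}\dd\xi\dd s .
\]
By \eqref{eq:Aavg}, this is the required bound.

\emph{The bound for \(Y\).} For \(\chi\in H^1(\R^d)\) we claim that
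\begin{equation}\label{eq:ext}
\int_{\partial\Omega}\chi^2\le2\int_{\R^d\setminus\Omega}|\chi||\nabla\chi|
\le\sqrt3\int_{\R^d\setminus\Omega}\Big(\chi^2+\tfrac13|\nabla\chi|^2\Big).
\end{equation}
The second inequality is Young's. For the first we may assume \(\chi\in C_c^\infty(\R^d)\). If
\(\Omega\) is a convex polytope, integrate
\(\chi(x)^2=-2\int_0^\infty(\chi\,n\cdot\nabla\chi)(x+tn)\dd t\) over each face, and note that the
outward prisms over the faces are disjoint and lie outside \(\Omega\). A general \(\Omega\) is a
Hausdorff limit of convex polytopes, whose boundary measures converge weakly to that of \(\Omega\)
\cite[\S4.2]{Sch}. This proves \eqref{eq:ext}.

Since \(\sqrt3<2\), \eqref{eq:bdiff} and \eqref{eq:ext} give
\(b(\chi|_\Omega,\chi|_\Omega)\le\int_{\R^d}(\chi^2+\frac13|\nabla\chi|^2)\). Therefore
\[
Y(f)\ge\max_{\chi\in H^1(\R^d)}\int_{\R^d}\Big(2f\chi-\chi^2-\tfrac13|\nabla\chi|^2\Big)
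=\int_{\R^d}Y_\infty(|\xi|)\,|\hat f(\xi)|^2\dd\xi.\qedhere
\]
\end{proof}

\subsection{Tensor-product spaces}\label{sec:tensor}

The Fourier spectrum of \(f\) need not be a comparison measure for the discrete energies, because
discretization lowers \(Y\). We therefore build a measure from the discrete space itself, beginning
with a single coordinate.

Let \(J\) be a bounded interval and \(V\subset H^1(J)\) a finite dimensional space with the \(L^2\) inner
product. Let \(\langle\cdot,\cdot\rangle_\partial\) be the Euclidean product of the values at the two
endpoints. Define non-negative self-adjoint operators \(K\) and \(R\) on \(V\) by
\[
(Ku,\tilde u)=(u',\tilde u'),\qquad (Ru,\tilde u)=\langle u,\tilde u\rangle_\partial .
\]
Equip \(\Sigma=\{-1,1\}\) with the uniform probability measure, denote its points by \(\eps\), and set
\[
M=\{u+\eps w:\ u\in V,\ w\in\partial V\}\subset L^2(J\times\Sigma),\qquad \partial V=\{u':u\in V\}.
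\]
Note that \(V\subset M\). For \(\psi=u+\eps w\) let \(\gamma\psi=u|_{\partial J}\), and define
\(L:M\to M\) by
\begin{equation}\label{eq:L}
(L\psi,\tilde u+\eps\tilde w)=(u',\tilde w)-(w,\tilde u')+\langle u,\tilde u\rangle_\partial
\qquad\text{for all }\tilde u+\eps\tilde w\in M .
\end{equation}
This is the mixed discretization of \(\eps\partial_x\) with zero inflow, in the sense of \cite{ES}. It
serves only as a tool for the proof.

\begin{lemma}\label{lem:1d}
The operator \(L\) has the following properties.
\begin{enumerate}
\item[(i)] \((L\psi,\tilde\psi)+(\psi,L\tilde\psi)=2\langle\gamma\psi,\gamma\tilde\psi\rangle_\partial\) for
\(\psi,\tilde\psi\in M\).
\item[(ii)] For \(\psi\in M\) and \(v\in V\otimes L^2(\Sigma)\), with \(v^\pm(x)=v(x,\pm n(x))\) on
\(\partial J\),
\[
(L\psi,v)=-(\psi,\eps v')+\langle\gamma\psi,v^+\rangle_\partial .
\]
\item[(iii)] Let \(T(t)=Pe^{-tL}|_V\) for \(t\ge0\), where \(P\) is the orthogonal projection of \(M\)
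onto \(V\). There is a Borel measure \(\Pi\) on \(\R\), with values in the non-negative operators on the
complexification of \(V\), such that \(\Pi(\R)\) is the identity and, for \(t\in\R\) and \(z>0\),
\begin{equation}\label{eq:Pi}
T(|t|)=\int e^{it\xi}\dd\Pi(\xi),\qquad
\int\frac{\mathrm d\Pi(\xi)}{z^2+\xi^2}=(z^2+zR+K)^{-1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{eq:L}.

(ii) Write \(v=v_0+\eps v_1\) with \(v_0,v_1\in V\), and \(\psi=u+\eps w\). By \eqref{eq:L},
\((L\psi,v_0)=-(w,v_0')+\langle u,v_0\rangle_\partial\). Since \(u'\in\partial V\), the odd part of
\(L\psi\) is exactly \(\eps u'\). Hence
\[
(L\psi,\eps v_1)=(u',v_1)=-(u,v_1')+\langle u,nv_1\rangle_\partial .
\]
Add the two identities, and use \(\eps v'=v_1'+\eps v_0'\) and \(v^+=v_0+nv_1\).

(iii) For \(f\in V\) and \(z>0\), the equation \((z+L)(u+\eps w)=f\) means \(zw+u'=0\) and
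\((z+R+K/z)u=f\). Thus
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-zt}T(t)\dd t=z\,(z^2+zR+K)^{-1}.
\end{equation}
The right-hand side is self-adjoint, and so is \(T(t)\) by uniqueness of the Laplace transform.

By (i), \(e^{-tL}\) is a contraction semigroup. Sz.-Nagy's dilation theorem \cite[Ch.~I, \S8]{NF} states
that every strongly continuous contraction semigroup on a Hilbert space is, for \(t\ge0\), the
compression of a strongly continuous unitary group \(U(t)\) on a larger Hilbert space. Let \(\Pi\) be the
compression to \(V\) of the spectral measure of this group. Then \(\int e^{it\xi}\dd\Pi\) is the
compression of \(U(t)\) to \(V\). It equals \(T(t)\) for \(t\ge0\), and \(T(-t)^*=T(|t|)\) for \(t<0\). In
particular \(T(t)=\int\cos(t\xi)\dd\Pi\). Inserting this into \eqref{eq:laplace} gives the second
identity in \eqref{eq:Pi}.
\end{proof}

Now assume (T). We apply the construction to each \(V_i\) and mark the resulting objects by the index
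\(i\). From now on,
\[
M=M_1\otimes\dots\otimes M_d\subset L^2(\Omega\times\Sigma^d),
\]
so that \(V_h\subset M\). The operators \(L_i\), \(\gamma_i\), \(K_i\) and \(R_i\) act on the \(i\)th factor.
For \(f\in V_h\) and \(\mu\in[0,1]^d\) let
\begin{equation}\label{eq:model}
\psi_\mu=\Big(I+\sum_i\mu_iL_i\Big)^{-1}f\in M ,
\end{equation}
which exists by Lemma~\ref{lem:1d}(i). The next lemma shows that this first-order problem dominates
the discrete sweep.

\begin{lemma}\label{lem:dom}
For \(f\in V_h\) we have \(X_h(f)\le\int_\Sp(f,\psi_{\mu(s)})\dd s\), where
\(\mu(s)=(|s_1|,\dots,|s_d|)\).
\end{lemma}

\begin{proof}
Fix \(\mu\) and write \(\psi=\psi_\mu\). Let \(\langle\cdot,\cdot\rangle_i\) and \(\|\cdot\|_i\) denote the
\(L^2\) product and norm on \(\partial I_i\times\prod_{j\ne i}(I_j\times\Sigma)\). For
\(v\in V_h\otimes L^2(\Sigma^d)\), let \(v_i^\pm\) be the trace of \(v\) on this set, taken at
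\(\eps_i=\pm n_i\), and put \(\mathcal Dv=\sum_i\eps_i\mu_i\partial_iv\).

The identities (i) and (ii) of Lemma~\ref{lem:1d} are bilinear, so they extend to tensor products.
Testing the equation for \(\psi\) with \(\psi\) and with \(v\), we obtain
\[
(f,\psi)=\|\psi\|^2+\sum_i\mu_i\|\gamma_i\psi\|_i^2,\qquad
(f,v)=(\psi,v-\mathcal Dv)+\sum_i\mu_i\langle\gamma_i\psi,v_i^+\rangle_i .
\]
Young's inequality gives
\[
2(f,v)\le(f,\psi)+\|v-\mathcal Dv\|^2+\sum_i\mu_i\|v_i^+\|_i^2 .
\]
Integration by parts shows that \(2(v,\eps_i\partial_iv)=\frac12(\|v_i^+\|_i^2-\|v_i^-\|_i^2)\). Hence
\begin{equation}\label{eq:orbit}
2(f,v)-\|v\|^2-\|\mathcal Dv\|^2-\frac12\sum_i\mu_i\big(\|v_i^+\|_i^2+\|v_i^-\|_i^2\big)\le(f,\psi).
\end{equation}

Let \(\tilde v\in\Wph\) and \(s\in\Sp\). For \(\eps\in\Sigma^d\), let \(s^\eps\) be obtained from \(s\) by
replacing \(s_i\) with \(\eps_i|s_i|\) for \(i\le d\). Choose \(\mu=\mu(s)\) and
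\(v(\cdot,\eps)=\tilde v(\cdot,s^\eps)\). The left-hand side of \eqref{eq:orbit} is then the mean, over
the \(2^d\) directions \(\omega=s^\eps\), of
\[
\int_\Omega\Big(2f\,\tilde v(\cdot,\omega)-\tilde v(\cdot,\omega)^2
-\big(\omega\cdot\nabla\tilde v(\cdot,\omega)\big)^2\Big)
-\int_{\partial\Omega}|\omega\cdot n|\,\tilde v(\cdot,\omega)^2 .
\]
The measure \(\mathrm ds\) is invariant under coordinate reflections, so the integral of this mean over
\(s\) is \(2(f,\tilde v)-b(\tilde v,\tilde v)\). Maximizing over \(\tilde v\) completes the proof.
\end{proof}

\begin{lemma}\label{lem:tensor}
Under (T), every \(f\in L^2(\Omega)\) has a comparison measure for \(X_h\) and \(Y_h\).
\end{lemma}

\begin{proof}
Replacing \(f\) by its \(L^2\) projection onto \(V_h\) changes neither \(X_h(f)\) nor \(Y_h(f)\), and does
not increase \(\|f\|\). So let \(f\in V_h\). The product \(\Pi=\Pi_1\otimes\dots\otimes\Pi_d\) is a measure
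on \(\R^d\) with values in the non-negative operators on \(V_h\). We define
\[
\nu(B)=(\Pi(B)f,f),
\]
which is a non-negative measure of mass \(\|f\|^2\).

\emph{The bound for \(X_h\).} Since the \(L_i\) act on different factors,
\(\exp(-t\sum_i\mu_iL_i)=\bigotimes_ie^{-t\mu_iL_i}\). By \eqref{eq:model} and the first identity in
\eqref{eq:Pi},
\[
(f,\psi_{\mu(s)})=\int_0^\infty e^{-t}\Big(\bigotimes_iT_i(t|s_i|)f,f\Big)\dd t
=\int_0^\infty e^{-t}\int e^{its\cdot\xi}\dd\nu(\xi)\dd t
=\int\frac{\mathrm d\nu(\xi)}{1+(s\cdot\xi)^2}.
\]
In the last step we took real parts. Lemma~\ref{lem:dom} and \eqref{eq:Aavg} now give
\(X_h(f)\le\int A(|\xi|)\dd\nu\).

\emph{The bound for \(Y_h\).} Put \(H_i=K_i+\frac32R_i\ge0\). By \eqref{eq:bdiff}, the form \(b\) is
represented on \(V_h\) by the operator \(\frac13(3+H_1+\dots+H_d)\). For \(\beta\ge3\) we have
\(\sqrt\beta\ge\frac32\), so the second identity in \eqref{eq:Pi} yields
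\begin{equation}\label{eq:robin}
\int\frac{\mathrm d\Pi_i(\xi_i)}{\beta+\xi_i^2}=\big(\beta+\sqrt\beta\,R_i+K_i\big)^{-1}
\le(\beta+H_i)^{-1}.
\end{equation}
We use this inequality one coordinate at a time. For \(0\le m\le d\) let
\[
Z_m=\int\Big(3+\sum_{i\le m}H_i+\sum_{i>m}\xi_i^2\Big)^{-1}
\otimes\mathrm d\Pi_{m+1}(\xi_{m+1})\otimes\dots\otimes\mathrm d\Pi_d(\xi_d),
\]
where the inverse acts on \(V_1\otimes\dots\otimes V_m\). Fix \(m\ge1\) and \(\xi_{m+1},\dots,\xi_d\). On an
eigenspace of \(\sum_{i<m}H_i\) with eigenvalue \(\alpha\ge0\), apply \eqref{eq:robin} to the \(m\)th
factor with \(\beta=3+\alpha+\sum_{i>m}\xi_i^2\). Tensoring with non-negative operators preserves
inequalities, so integration over the remaining variables gives \(Z_{m-1}\le Z_m\). Therefore
\[
\int Y_\infty(|\xi|)\dd\nu=3\,(Z_0f,f)\le3\,(Z_df,f)=Y_h(f).\qedhere
\]
\end{proof}

\subsection{Simplicial meshes}\label{sec:simplex}

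Assume (S), and let \(h\) be the local mesh size. In this subsection \(C\ge1\) denotes constants that
depend only on \(p\) and on the shape regularity. By \cite{EG}, there is a linear projection \(\Ih\) of
\(L^2(\Omega)\) onto \(V_h\) such that, for \(w\in L^2(\Omega)\) and \(\chi\in H^1(\Omega)\),
\begin{equation}\label{eq:EG}
\|\Ih w\|\le C\|w\|,\qquad
\|h^{-1}(\chi-\Ih\chi)\|+\|\nabla(\chi-\Ih\chi)\|\le C\|\nabla\chi\|.
\end{equation}

\begin{lemma}\label{lem:simplex}
Under (S), \(E_h\ge C^{-1}(1-\rho_\infty(1))E_{1,h}\) on \(L^2(\Omega)\).
\end{lemma}

\begin{proof}
First let \(\phi\in V_h\). Let \(\chi\) be the minimizer for \(E_1(\phi)\), and put \(w=\chi-\Ih\chi\). Since
\(\Ih\phi=\phi\), we have \(w=(I-\Ih)(\chi-\phi)\). Thus \eqref{eq:EG} gives \(\|w\|\le C\|\phi-\chi\|\) and
\(\|\nabla w\|\le C\|\nabla\chi\|\). The multiplicative trace inequality on the boundary elements yields
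\[
\int_{\partial\Omega}w^2\le C\|w\|\big(\|h^{-1}w\|+\|\nabla w\|\big)
\le C\|\phi-\chi\|\,\|\nabla\chi\|\le CE_1(\phi).
\]
Using \(\Ih\chi=\chi-w\) as a competitor, we obtain \(E_{1,h}(\phi)\le CE_1(\phi)\). By
Lemmas~\ref{lem:crit} and~\ref{lem:convex},
\[
E_h(\phi)\ge E(\phi)\ge(1-\rho_\infty(1))E_1(\phi)\ge C^{-1}(1-\rho_\infty(1))E_{1,h}(\phi).
\]
For general \(\phi\) with \(L^2\) projection \(\phi_h\in V_h\), both \(E_h(\phi)\) and \(E_{1,h}(\phi)\) exceed
their values at \(\phi_h\) by \(\|\phi-\phi_h\|^2\). This preserves the inequality.
\end{proof}

\subsection{The convergence theorem}

We return to general total cross sections.

\begin{theorem}\label{thm:main}
Let \(\Omega\subset\R^d\), \(d\in\{1,2,3\}\), be a bounded convex domain, and assume (A1).
\begin{enumerate}
\item[(i)] If \(d=1\) or \(\sigma_t\) is constant, then \(\rho(G)\le\rho_\infty(c)\). Under (T), also
\(\rho(G_h)\le\rho_\infty(c)\).
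\item[(ii)] For arbitrary \(\sigma_t\),
\[
\rho(G)\le c\,\Big(1-\frac{1-\rho_\infty(1)}{\kappa}\Big).
\]
Under (T), the same bound holds for \(\rho(G_h)\).
\item[(iii)] Under (S), there is \(C\ge1\), depending only on \(p\) and on the shape regularity of the
mesh, such that
\[
\rho(G_h)\le c\,\Big(1-\frac{1-\rho_\infty(1)}{C\kappa}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) we may assume \(\sigma_t=1\) by Remark~\ref{rem:scale}. The claims then follow from
Lemma~\ref{lem:crit}, with the measures of Lemmas~\ref{lem:convex} and~\ref{lem:tensor}. The same
lemmas show that, for every constant total cross section, \(E\ge(1-\rho_\infty(1))E_1\), and under (T)
also \(E_h\ge(1-\rho_\infty(1))E_{1,h}\). Lemma~\ref{lem:contrast} gives (ii). For (iii), combine
Lemma~\ref{lem:contrast} with Lemma~\ref{lem:simplex} and Remark~\ref{rem:scale}.
\end{proof}

\begin{remark}\label{rem:cg}
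By Lemma~\ref{lem:minmax}, the bounds are contraction factors for each single step in the norm
\(\|\cdot\|_\star\). Moreover, the spectrum of the preconditioned operator \((I+D)(I-S)\) lies in
\([1-\rho(G),1]\), and likewise in the discrete case. Its condition number is thus at most \(1.29\) in
case (i), \(1.29\,\kappa\) in case (ii), and \(1.29\,C\kappa\) in case (iii). Preconditioned conjugate
gradients reach a fixed relative accuracy in \(O(\sqrt\kappa)\) sweeps, independently of \(c\), the
optical thickness and the resolution.
\end{remark}

\section{Sharpness of the bounds}\label{sec:sharp}

Fix \(\Omega\). For \(0<c<1\) and \(\kappa\ge1\), let \(\rho^*(c,\kappa)\) be the supremum of \(\rho(G)\) over
all media on \(\Omega\) with contrast \(\kappa\) and \(\sigma_s=c\,\sigma_t\).

\paragraph{Layered media}
In a finely layered medium, transport sees the mean of \(\sigma_t\), while diffusion along the layers
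sees the mean of \(1/\sigma_t\). These are familiar homogenization effects; see \cite{DG} for transport,
and \cite{RAM} for a related analysis of discrete preconditioners. We turn the mismatch into a lower
bound.

\begin{theorem}\label{thm:lower}
Let \(d\ge2\) or \(\kappa=1\), and put \(\theta=(1+\kappa)^2/(4\kappa)\). Then
\begin{equation}\label{eq:lower}
\rho^*(c,\kappa)\ge\sup_{\lambda>0}
\frac{A(\lambda)-Y_\infty(\sqrt\theta\,\lambda)}{1/c-Y_\infty(\sqrt\theta\,\lambda)} .
\end{equation}
\end{theorem}

\begin{proof}
Fix \(\lambda>0\), and put \(y=Y_\infty(\sqrt\theta\,\lambda)\). Multiplying the cross sections by
\(\Lambda>0\) is equivalent to dilating the domain, so we may work on \(\Lambda\Omega\). Choose
\(0\ne\zeta\in C_c^\infty(\Omega)\), and let \(\phi\) be the multiple of
\(\zeta(x/\Lambda)\cos(\lambda x_d)\) with \(\|\phi\|=1\). As \(\Lambda\to\infty\),
\begin{equation}\label{eq:packet}
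\|\partial_d\phi\|\to\lambda,\qquad\|\partial_d^2\phi\|\to\lambda^2,\qquad
\|\partial_i\phi\|\to0\quad(i<d).
\end{equation}
Let \(\sigma\) be the \(1\)-periodic function that equals \(2/(1+\kappa)\) on one half of the period and
\(2\kappa/(1+\kappa)\) on the other. We take \(\sigma_t=\sigma_j=\sigma(jx_1)\), and let \(j\to\infty\)
with \(\Lambda\) fixed. Then \(\sigma_j\rightharpoonup1\) and \(1/\sigma_j\rightharpoonup\theta\)
weakly-\(*\) in \(L^\infty\). In particular \(\|\phi\|_{\sigma_j}\to1\).

\emph{An upper bound for \(E\).} Let \(g_\lambda(s)=1/(1+\lambda^2s_d^2)\). For \(\delta>0\) put
\[
v=\mathbf 1_{\{|s_1|>\delta\}}\,g_\lambda\phi,\qquad
v_j=v+\Theta_j(x_1)\,\frac{s\cdot\nabla v}{s_1},\qquad
\Theta_j(x_1)=\int_0^{x_1}(\sigma_j-1)=O(1/j).
\]
The function \(v_j\) belongs to \(\Wp\) and vanishes near the boundary. Uniformly in \((x,s)\), we have
\(v_j=v+O(1/j)\) and \(s\cdot\nabla v_j=\sigma_j\,s\cdot\nabla v+O(1/j)\). Inserting \(v_j\) into
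\eqref{eq:E}, and letting first \(j\to\infty\) and then \(\delta\to0\), we get
\[
\limsup_jE(\phi)\le\|(1-g_\lambda)\phi\|^2+\|g_\lambda\,s\cdot\nabla\phi\|^2 .
\]
By \eqref{eq:packet}, as \(\Lambda\to\infty\) the right-hand side tends to
\[
\PP\big((1-g_\lambda)^2+\lambda^2s_d^2g_\lambda^2\big)=\PP(1-g_\lambda)=1-A(\lambda).
\]

\emph{A lower bound for \(E_1\).} The minimizers \(\chi_j\) for \(E_1(\phi)\) are bounded in \(H^1\). Along
a subsequence that realizes \(\liminf_jE_1(\phi)\), they converge in \(L^2\) to some \(\chi\). Put
\(w=y\,\partial_d\phi\). We use \(|\nabla\chi_j|^2\ge2w\,\partial_d\chi_j-w^2\), drop the boundary term,
and integrate by parts in \(x_d\), on which \(\sigma_j\) does not depend. This gives
\begin{align*}
\liminf_jE_1(\phi)&\ge\|\phi-\chi\|^2-\frac{2\theta}3(\chi,\partial_dw)-\frac\theta3\|w\|^2\\
&\ge\frac{2\theta}3(\partial_d\phi,w)-\frac{\theta^2}9\|\partial_dw\|^2-\frac\theta3\|w\|^2 ,
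\end{align*}
where the second step is a minimization over \(\chi\). Let \(\alpha=\theta\lambda^2/3\), so that
\((1+\alpha)y=1\). By \eqref{eq:packet}, the last expression tends to
\(2\alpha y-\alpha^2y^2-\alpha y^2=1-y\) as \(\Lambda\to\infty\).

The equality case of Lemma~\ref{lem:E} shows that
\[
1-\rho^*(c,\kappa)\le\frac{(1/c-1)\|\phi\|^2_{\sigma_j}+E(\phi)}{(1/c-1)\|\phi\|^2_{\sigma_j}+E_1(\phi)} .
\]
Letting \(j\to\infty\) and then \(\Lambda\to\infty\), we obtain
\(1-\rho^*(c,\kappa)\le(1/c-A(\lambda))/(1/c-y)\). This is \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:sharp}
In every dimension, \(\rho^*(c,1)=\rho_\infty(c)\). If \(d\ge2\), then
\begin{enumerate}
\item[(i)] \(\rho^*(c,\kappa)>\rho_\infty(c)\) for every \(\kappa>1\), and \(\rho^*(c,\kappa)\to c\) as
\(\kappa\to\infty\);
\item[(ii)] \(\displaystyle\frac{0.775}{\kappa}\le\inf_{0<c<1}\big(1-\rho^*(c,\kappa)\big)
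\le\frac{4\kappa}{(1+\kappa)^2}<\frac4\kappa\).
\end{enumerate}
\end{corollary}

\begin{proof}
For \(\kappa=1\) we have \(\theta=1\), and \eqref{eq:lower} matches Theorem~\ref{thm:main}(i).

(i) For \(c<1\), the quotient in \eqref{eq:symbol} tends to zero as \(\lambda\to0\) and as
\(\lambda\to\infty\), so it attains its supremum. The function \(y\mapsto(A-y)/(1/c-y)\) is strictly
decreasing, and \(\theta>1\) for \(\kappa>1\). This gives the strict inequality. As \(\kappa\to\infty\),
the quotient in \eqref{eq:lower} tends to \(cA(\lambda)\) for each \(\lambda\). Now use \(\sup A=1\), and
\(\rho^*\le c\) from Theorem~\ref{thm:main}(ii).

(ii) The lower bound follows from Theorem~\ref{thm:main}(ii). Letting \(c\to1\) in \eqref{eq:lower}, we
see that the infimum is at most \((1-A(\lambda))/(1-Y_\infty(\sqrt\theta\,\lambda))\). This tends to
\(1/\theta\) as \(\lambda\to0\).
\end{proof}

\paragraph{General conforming spaces}
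In a slab, the discrete bound holds for every \(V_h\). In several dimensions an assumption such as (T) or
(S) is needed, even for a homogeneous medium.

\begin{proposition}\label{prop:general}
Let \(d\ge2\) and \(0<c<1\). The supremum of \(\rho(G_h)\) over all constant cross sections with ratio
\(c\), and all spaces \(V_h\) and \(Q_N\) as in Section~\ref{sec:prelim} but without (T) or (S), equals
\(c\).
\end{proposition}

\begin{proof}
The bound \(\rho(G_h)\le c\) follows from \eqref{eq:quot}, since
\(0\le E_h(\phi)\) and \(E_{1,h}(\phi)\le\|\phi\|^2_{\sigma_t}\). For the converse, let \(m\in\mathbb N\)
and \(\sigma_t=1\). After dilating \(\Omega\), we can choose \(\zeta\in C_c^\infty(\Omega)\) with
\(\|\zeta\|=1\) and \(\|\nabla\zeta\|^2\le m^{-1/2}\). For \(1\le l\le m\), let \(e_l\) be the unit vector
with angle \(\pi l/m\) in the \((x_1,x_2)\)-plane. Set
\[
\varphi_l=\zeta\,\big(1+m^{3/4}j^{-1}\sin(j\,e_l\cdot x)\big),\qquad
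V_h=\operatorname{span}\{\varphi_1,\dots,\varphi_m\},\qquad f=\varphi_1 .
\]
As \(j\to\infty\), we have \(\varphi_l\to\zeta\) in \(L^2\), and by the Riemann--Lebesgue lemma
\[
b(\varphi_l,\varphi_{l'})\to1+\tfrac13\|\nabla\zeta\|^2+\tfrac16m^{3/2}\delta_{ll'} .
\]
The limiting matrix is positive definite, so \(Y_h(f)\) converges. Since
\(\sum_l\alpha_l^2\ge(\sum_l\alpha_l)^2/m\),
\[
\lim_jY_h(f)\le\max_{\alpha\in\R^m}\Big(2\sum_l\alpha_l-\tfrac16m^{3/2}\sum_l\alpha_l^2\Big)\le6m^{-1/2}.
\]
For each \(s\), choose measurably an index \(l(s)=l(-s)\) with \(|s\cdot e_{l(s)}|\le\pi/(2m)\). Let \(Q_N\)
be spanned by the indicator functions of the sets \(\{s:l(s)=l\}\). Testing with
\(v(\cdot,s)=\varphi_{l(s)}\) gives
\[
\liminf_jX_h(f)\ge1-\tfrac13\|\nabla\zeta\|^2-\tfrac12m^{3/2}\Big(\frac\pi{2m}\Big)^2\ge1-2m^{-1/2}.
\]
By Lemma~\ref{lem:E}, \(\rho(G_h)\ge c\,(X_h(f)-Y_h(f))/\|f\|^2\). Hence
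\(\liminf_j\rho(G_h)\ge c\,(1-8m^{-1/2})\), and \(m\) was arbitrary.
\end{proof}

\section{Conclusions}\label{sec:concl}

For constant total cross section, the Fourier rate \(\rho_\infty(c)\) is the exact worst-case rate of DSA
on bounded convex domains in dimensions one to three. It also bounds the rate of every tensor-product
Galerkin discretization on a box. The insensitivity to variations of \(\sigma_t\) found in \cite{S} is
special to the slab. In two and three dimensions the worst-case spectral gap \(1-\rho(G)\) is of order
\(1/\kappa\), and Theorem~\ref{thm:main} determines it up to an absolute factor.

Several questions remain. We do not know whether the constant \(\rho_\infty(c)\) itself holds on
simplicial meshes, where our bound contains an interpolation constant. The optimal factor in
Corollary~\ref{cor:sharp}(ii) is not determined. The contrast \(\kappa\) is a global quantity, and for
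slowly varying media one would like to replace it by a local one. Finally, our proofs use isotropic
scattering and conforming spaces, and they do not cover the discontinuous Galerkin schemes of
\cite{HSMT,CEMP}.

\end{document}
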